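\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{The sharp form of Lappan's five-point theorem in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2020, Tran Van Tan proved that a holomorphic mapping $f$ of the unit disc into $P^n(\C)$ is normal if $(1-|z|^2)f^{\#}(z)$ is bounded on the inverse images of $n(2n+1)+2$ hyperplanes in general position. We show that the optimal number is $4n+1$, and that this number also suffices for hypersurfaces of arbitrary degrees. More generally, if $f$ omits $a$ of the targets, the optimal number is $\max\{4n-3a,3n\}+1$ for $a\leq n$, and $2n+1$ for $n<a\leq 2n+1$. The same numbers give normality criteria for families with wandering targets, which strengthen Tan's extension of the Grahl--Nevo theorem. For $q>(2+\sqrt3)n$, we also determine all systems of $q$ hyperplanes in general position for which Lappan's theorem fails.
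\end{abstract}

\section{Introduction}
A holomorphic mapping $f$ of the unit disc $\triangle$ into $P^n(\C)$ is normal if $(1-|z|^2)f^{\#}(z)$ is bounded on $\triangle$, where $f^{\#}$ is the Fubini--Study derivative. Answering a question of Pommerenke, Lappan \cite{L} showed that for $n=1$ it is enough to test this condition over five points.

\medskip
\noindent{\bf Theorem A.} {\it A meromorphic function $f$ on $\triangle$ is normal as soon as $(1-|z|^2)f^{\#}(z)$ is bounded on the inverse images of five distinct points of $\widehat\C$.}
\medskip

Tan \cite[Theorems 4.1 and 4.2]{T} extended this to all dimensions.

\medskip
\noindent{\bf Theorem B.} {\it Let $H_1,\dots,H_q$ be hyperplanes in general position in $P^n(\C)$, with $q\geq n(2n+1)+2$. A holomorphic mapping $f:\triangle\to P^n(\C)$ is normal if $(1-|z|^2)f^{\#}(z)$ is bounded on $\bigcup_jf^{-1}(H_j)$. For an entire curve $f$, the function $f^{\#}$ is bounded on $\C$ if it is bounded on $\bigcup_jf^{-1}(H_j)$.}
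\medskip

For hypersurfaces, Son and Tan \cite{ST} obtained the following result.

\medskip
\noindent{\bf Theorem C.} {\it For $n\geq2$, the assertion of Theorem B on entire curves holds for $q>3n\binom{n+d}{n}-n$ hypersurfaces in general position, where $d$ is the least common multiple of their degrees.}
\medskip

These are the best bounds known to us. In Section 5 we prove that {\it both theorems hold for $q\geq 4n+1$, whatever the degrees, and that $4n$ hyperplanes do not suffice.} We also find the optimal number when $f$ omits a prescribed number of the targets.

Grahl and Nevo \cite{GN} proved that the three omitted values in Montel's criterion may be replaced by uniformly separated meromorphic functions depending on the member of the family. The other main result of Tan \cite[Theorem 3.1]{T} generalizes their theorem.

\medskip
\noindent{\bf Theorem D.} {\it A family $\mathcal F$ of holomorphic mappings of a domain $\Omega\subset\C^m$ into $P^n(\C)$ is normal if each $f\in\mathcal F$ omits $2n+1$ holomorphically moving hyperplanes, which may depend on $f$ but are in general position uniformly in $f$ on each compact subset of $\Omega$.}
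\medskip

In Section 4 we show that only $n+1$ of these targets have to be omitted, provided that the derivative is bounded over the other $n$. Again hypersurfaces are allowed. In Section 6 we prove that, for $q>(2+\sqrt3)n$, Lappan's theorem fails for $q$ hyperplanes in general position exactly when there are four collinear points such that each hyperplane contains one of them.

After rescaling, all these problems concern an entire curve $g$ whose derivative vanishes on the inverse image $E$ of the targets. In \cite{T,ST}, the points of $E$ are counted as critical points of an auxiliary quotient of linear forms, and the result is compared with a second main theorem. The truncation level of that theorem then enters the bound. We also count critical points, but we use the quotient of the equations of {\it two targets}. Its logarithmic derivative shows that any two targets which are not proportional along $g$ account for at least half of $E$. Since a point lies on at most $n$ targets, this leads to $q\leq4n$. A second main theorem is needed only to know that $E$ is not negligible, so its constants play no role.

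The bound $4n$ appears in \cite[proof of Theorem 1.1, Case 1]{ST} for curves contained in a line, and such curves attain it. Indeed, regard the Weierstrass function $\wp$ as a mapping onto a line, and pass $n$ hyperplanes through each of its four branch values.

\section{Notations}
For a closed discrete set $E\subset\C$, put
$$N(r,E):=\int_1^r\#\{z\in E:|z|\leq t\}\,\frac{dt}{t}\qquad(r>1).$$
We write $T_g(r)$ for the characteristic function of an entire curve or a meromorphic function $g$, and $m(r,\varphi)$ for the proximity function of a meromorphic function $\varphi$. The symbol $\Vert$ before an estimate means that it holds for all large $r$ outside a set of finite Lebesgue measure. The lemma on the logarithmic derivative says that $\Vert\ m(r,\varphi'/\varphi)=o(T_\varphi(r))$ for nonconstant $\varphi$.

\medskip
\noindent{\bf Cartan's second main theorem} \cite{Ca}. {\it If $h:\C\to P^k(\C)$ is linearly nondegenerate and $H_1,\dots,H_p$ are hyperplanes in general position, then}
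$$\Vert\quad (p-k-1)T_h(r)\leq k\sum_{j=1}^pN(r,h^{-1}(H_j))+o(T_h(r)).$$

If $f$ is a holomorphic curve in $P^n(\C)$ with reduced representation $\widehat f$, then $f^{\#}:=|\widehat f\wedge\widehat f'|/|\widehat f|^2$, where the norms are Euclidean. Thus $f^{\#}(z)=0$ if and only if the differential of $f$ vanishes at $z$. If $f$ is defined on a domain of $\C^m$, then $f^{\#}(z)$ is the maximum, over unit vectors $v$, of the Fubini--Study derivative of $\xi\mapsto f(z+\xi v)$ at $0$. By Marty's criterion, a family is normal if and only if the functions $f^{\#}$ are locally uniformly bounded.

Let $X\subset P^n(\C)$ be a projective variety and let $\kappa\geq1$ be an integer. Hypersurfaces $D_1,\dots,D_q$ are in {\it $\kappa$-subgeneral position on $X$} if every point of $X$ lies on $D_j$ for at most $\kappa$ indices $j$. General position is the case $X=P^n(\C)$, $\kappa=n$, $q\geq n+1$. For an integer $a\geq0$, we set
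\begin{equation}\label{beta}
\beta(\kappa,a):=\begin{cases}\max\{4\kappa-3a,\ 3\kappa\}&\text{if }a\leq\kappa,\\ 2\kappa&\text{if }a>\kappa.\end{cases}
\end{equation}
In particular, $\beta(\kappa,0)=4\kappa$.

\section{A Picard type theorem}
Let $0\leq a\leq q$. We say that an entire curve $g$ is {\it of type $a$ over} $D_1,\dots,D_q$ if, for each $j$ with $g(\C)\not\subset D_j$, the function $g^{\#}$ vanishes on $g^{-1}(D_j)$, and moreover $g^{-1}(D_j)=\varnothing$ when $j\leq a$.

\begin{theorem}\label{Picard}
Let $D_1,\dots,D_q$ be hypersurfaces in $\kappa$-subgeneral position on a projective variety $X\subset P^n(\C)$. If some nonconstant entire curve $g:\C\to X$ is of type $a$ over $D_1,\dots,D_q$, then $q\leq\beta(\kappa,a)$.
\end{theorem}

In the next two lemmas, $g$ is a nonconstant entire curve and $Y$ is the Zariski closure of $g(\C)$. We assume that $D_1,\dots,D_q$ do not contain $Y$, that they are in $\kappa$-subgeneral position on $Y$, and that $q\geq2\kappa+1$. Taking powers of their equations, we define them by forms $Q_1,\dots,Q_q$ of a common degree $d$. With a reduced representation $\widehat g$ of $g$, put
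$$u_j:=Q_j(\widehat g),\qquad E_j:=g^{-1}(D_j),\qquad E:=E_1\cup\dots\cup E_q.$$

The first lemma is a crude quantitative form of the Picard theorem for $2\kappa+1$ hypersurfaces (see \cite{ES,NW}). We prove it by Borel's classical device of minimal linear relations.

\begin{lemma}\label{large}
There is a constant $C$ such that $\Vert\ T_g(r)\leq CN(r,E)$.
\end{lemma}

\begin{proof}
For $\alpha\in\Z^q$ write $u^\alpha:=\prod_iu_i^{\alpha_i}$, and let $\varepsilon_1,\dots,\varepsilon_q$ be the standard basis of $\Z^q$. By the first main theorem, the set
$$\Lambda:=\Big\{\alpha\in\Z^q:\ \sum_i\alpha_i=0,\quad \Vert\ T_{u^\alpha}(r)=O(N(r,E)+1)\Big\}$$
is a subgroup of $\Z^q$.

\smallskip
\noindent{\it Claim. Let $I$ be a set of $\kappa+1$ indices and let $j\notin I$. Then there is $\alpha\in\Z_{\geq0}^q$ such that $\alpha_i>0$ for some $i\in I$ and $\alpha-M\varepsilon_j\in\Lambda$, where $M=\sum_i\alpha_i$.}
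\smallskip

The forms $Q_i$ define a morphism $Y\to P^{q-1}(\C)$. Its image is a projective variety on which the coordinates indexed by $I$ have no common zero. By the Nullstellensatz, for some $M\geq1$ there is an identity
\begin{equation}\label{rel}
u_j^M=c_1u^{\alpha^1}+\dots+c_\ell u^{\alpha^\ell}\qquad(c_\nu\in\C),
\end{equation}
in which each $\alpha^\nu\in\Z_{\geq0}^q$ has sum $M$ and has a positive entry indexed by $I$. Choose such an identity with $\ell$ minimal. Then $\ell\geq1$, all $c_\nu$ are nonzero, and the functions $u^{\alpha^\nu}$ are linearly independent.

If $\ell=1$, then $u^{\alpha^1}/u_j^M$ is constant. If $\ell\geq2$, apply Cartan's theorem to $h:=(u^{\alpha^1}:\dots:u^{\alpha^\ell})$, the $\ell$ coordinate hyperplanes, and the hyperplane $\sum c_\nu x_\nu=0$. By (\ref{rel}), the inverse images of all these hyperplanes lie in $E$. Hence
$$\Vert\quad T_h(r)\leq(\ell^2-1)N(r,E)+o(T_h(r)).$$
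The function $u^{\alpha^1}/u_j^M$ is a quotient of two linear forms in $h$, so its characteristic is at most $T_h(r)+O(1)$. In both cases the claim holds with $\alpha=\alpha^1$.

Suppose now that $\Lambda$ has rank less than $q-1$. Then it is orthogonal to a vector $w\in\R^q$ whose entries are not all equal. The minimal and the maximal entries occupy disjoint sets of indices, and $q\geq2\kappa+1$. So, after replacing $w$ by $-w$ if necessary, there are an index $j$ with $w_j=\min_iw_i$ and a set $I$ of $\kappa+1$ indices with $w_i>w_j$ for $i\in I$. The claim gives the contradiction
$$0=\langle w,\alpha-M\varepsilon_j\rangle=\sum_i\alpha_i(w_i-w_j)>0.$$

Thus $\Lambda$ contains a positive multiple of each $\varepsilon_i-\varepsilon_1$. Since $\max_i|u_i|$ is comparable to $|\widehat g|^d$, it follows that
$$\Vert\quad dT_g(r)\leq\sum_{i=2}^qT_{u_i/u_1}(r)+O(1)=O(N(r,E)+1).$$
As $T_g(r)\to\infty$, this proves the lemma.
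\end{proof}

Write $i\sim j$ if $u_i/u_j$ is constant. In that case $Q_i$ and $Q_j$ are proportional on $Y$, so $D_i\cap Y=D_j\cap Y$. This set is nonempty because $\dim Y\geq1$. Therefore
\begin{equation}\label{class}
\text{each equivalence class has at most $\kappa$ elements.}
\end{equation}
The next lemma is the main step. We denote by $|A|$ the Lebesgue measure of $A\subset\R$.

\begin{lemma}\label{half}
Assume in addition that $g^{\#}=0$ on $E$. Then there are measurable sets $A_1,\dots,A_q\subset[0,1)$ such that:

{\rm i)} every point belongs to $A_j$ for at most $\kappa$ indices $j$;

{\rm ii)} $A_i=A_j$ if $i\sim j$, and $|A_i\cup A_j|\geq\frac12$ if $i\not\sim j$;

{\rm iii)} $A_j=\varnothing$ if $E_j=\varnothing$.
\end{lemma}

\begin{proof}
Let $i\not\sim j$, and put $\varphi:=u_i/u_j$ and $\psi:=\varphi'/\varphi\not\equiv0$. The poles of $\psi$ are simple and lie in $E_i\cup E_j$. Let $z\in E\setminus(E_i\cup E_j)$. The rational function $Q_i/Q_j$ is holomorphic and nonzero near $g(z)$, and the differential of $g$ vanishes at $z$. Hence $\psi(z)=0$. By Jensen's formula,
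$$N(r,E)-N(r,E_i\cup E_j)\leq N(r,E_i\cup E_j)+m(r,\psi)+O(1).$$
Since $T_\varphi(r)\leq dT_g(r)+O(1)$, the lemma on the logarithmic derivative and Lemma \ref{large} yield
\begin{equation}\label{pair}
\Vert\quad N(r,E_i\cup E_j)\geq\Big(\frac12-o(1)\Big)N(r,E).
\end{equation}

For $z\in E$ let $I(z):=\{j:z\in E_j\}$. This set is a union of equivalence classes and has at most $\kappa$ elements. For each of the finitely many sets $I$ which occur, let $E^I:=\{z\in E:I(z)=I\}$. Choose $r_k\to\infty$, outside the exceptional sets of Lemma \ref{large} and (\ref{pair}), such that all the limits
$$p_I:=\lim_{k\to\infty}\frac{N(r_k,E^I)}{N(r_k,E)}$$
exist. Their sum is $1$. Divide $[0,1)$ into disjoint intervals $J_I$ of lengths $p_I$, and put $A_j:=\bigcup_{I\ni j}J_I$. Then
$$|A_i\cup A_j|=\lim_{k\to\infty}\frac{N(r_k,E_i\cup E_j)}{N(r_k,E)}.$$
So the inequality in ii) follows from (\ref{pair}). The other properties hold by construction.
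\end{proof}

\noindent{\bf Proof of Theorem \ref{Picard}.}
Since $\beta(\kappa,a)\geq2\kappa$, we may assume that $q\geq2\kappa+1$. Let $Y$ be the Zariski closure of $g(\C)$, and let $t\leq\kappa$ be the number of hypersurfaces containing $Y$. Discard them, and put $q':=q-t$ and $\kappa':=\kappa-t$. Each point of $Y$ lies on at most $\kappa'$ of the remaining hypersurfaces. These meet $Y$, so $\kappa'\geq1$. Also $q'\geq2\kappa'+1$. Apply Lemma \ref{half} to them and put $x_j:=|A_j|$. Then
\begin{equation}\label{LP}
\sum_jx_j\leq\kappa',\qquad x_i+x_j\geq\frac12\quad\text{for }i\not\sim j.
\end{equation}
Let $x$ be the smallest $x_j$, and let $s$ be the size of the class of an index at which it is attained. By (\ref{class}), $s\leq\kappa'<q'/2$. If $x\geq\frac14$, then $\kappa'\geq q'/4$. If $x<\frac14$, then
\begin{equation}\label{count}
\kappa'\geq sx+(q'-s)\Big(\frac12-x\Big)=\frac{q'}4+(q'-2s)\Big(\frac14-x\Big)\geq\frac{q'}4.
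\end{equation}
Thus $q'\leq4\kappa'$ in any case.

Note that $g$ omits at least $a-t$ of the remaining hypersurfaces. If $a>\kappa$, then $x_j=0$ for more than $\kappa'$ indices. By (\ref{class}), two of them are inequivalent, which contradicts (\ref{LP}). Hence $a\leq\kappa$.

If $t<a$, then $x=0$, and (\ref{count}) gives $q'\leq2\kappa'+s\leq3\kappa'$. So $q\leq3\kappa$. If $t\geq a$, then $q\leq t+4(\kappa-t)\leq4\kappa-3a$. In both cases $q\leq\beta(\kappa,a)$.
\hfill$\square$

\section{A stronger version of the Grahl--Nevo theorem}
Fix positive integers $d_1,\dots,d_q$, where $q\geq n+1$. We identify hypersurfaces of degree $d_j$ with points of the projective space of forms of degree $d_j$ in $n+1$ variables. Let $\mathcal P$ be the product of these $q$ projective spaces, and let $\mathcal G\subset\mathcal P$ be the open set of systems in general position.

\begin{theorem}\label{family}
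Let $\mathcal F$ be a family of holomorphic mappings of a domain $\Omega\subset\C^m$ into $P^n(\C)$, and let $0\leq a\leq q$. Suppose that to each $f\in\mathcal F$ is attached a holomorphic mapping $D_f=(D_{1f},\dots,D_{qf}):\Omega\to\mathcal P$, and that for each compact set $K\subset\Omega$:

{\rm i)} the set $\{D_f(z):f\in\mathcal F,\ z\in K\}$ is relatively compact in $\mathcal G$;

{\rm ii)} $f(z)\notin D_{jf}(z)$ for all $f\in\mathcal F$, $z\in K$ and $j\leq a$;

{\rm iii)} the set $\{f^{\#}(z):f\in\mathcal F,\ z\in K,\ f(z)\in\bigcup_jD_{jf}(z)\}$ is bounded.

\noindent If $q>\beta(n,a)$, then $\mathcal F$ is normal.
\end{theorem}

For hyperplanes, i) says that the normalized determinants of any $n+1$ of them stay away from zero. This is the uniformity condition of Theorem D (see \cite[Lemma 3.3]{T}). So Theorem D is the case $d_j=1$, $a=q=2n+1$, while Theorem \ref{family} already applies with $a=n+1$, $q=2n+1$.

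\begin{lemma}[Zalcman's lemma, \cite{AK}; see {\cite[Lemma 3.2]{T}}]\label{Zalcman}
If a family $\mathcal F$ of holomorphic mappings $\Omega\to P^n(\C)$ is not normal, then there are $f_k\in\mathcal F$, points $z_k\to z_0\in\Omega$, numbers $\rho_k\to0^+$ and unit vectors $v_k\in\C^m$ such that $g_k(\xi):=f_k(z_k+\rho_kv_k\xi)$ converges locally uniformly on $\C$ to a nonconstant entire curve $g$.
\end{lemma}

For hyperplanes, the next lemma is \cite[Lemma 3.4]{T}, and for $n=m=1$ it goes back to \cite{GN}. We give a different proof, which works for all degrees.

\begin{lemma}\label{affine}
Under condition {\rm i)}, every sequence in $\{D_f\}$ has a subsequence converging locally uniformly to a holomorphic mapping $\Omega\to\mathcal G$.
\end{lemma}

\begin{proof}
The set $\mathcal P\setminus\mathcal G$ is defined by the product of the resultants of all subsystems of $n+1$ forms. This product is homogeneous of positive degree in the coefficients of each form. Hence $\mathcal P\setminus\mathcal G$ is a hyperplane section in a Segre--Veronese embedding, and $\mathcal G$ is isomorphic to a closed subvariety of some $\C^N$. By i), the mappings $D_f:\Omega\to\C^N$ are locally uniformly bounded, and Montel's theorem applies.
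\end{proof}

\begin{lemma}\label{limit}
Assume {\rm ii)} and {\rm iii)}, and let $f_k,z_0,g$ be as in Lemma \ref{Zalcman}. If $D_{f_k}$ converges locally uniformly to $D=(D_1,\dots,D_q):\Omega\to\mathcal P$, then $g$ is of type $a$ over $D_1(z_0),\dots,D_q(z_0)$.
\end{lemma}

\begin{proof}
Suppose that $g(\C)\not\subset D_j(z_0)$ and $g(\xi_0)\in D_j(z_0)$. Normalizing one coefficient to be $1$, we represent $D_{jf_k}(z)$ and $D_j(z)$ near $z_0$ by forms $Q_{k,z}$ and $Q_z$ which are holomorphic in $z$, with $Q_{k,z}\to Q_z$ uniformly. In the same way we choose reduced representations with $\widehat g_k\to\widehat g$ near $\xi_0$. Then, uniformly near $\xi_0$,
$$Q_{k,z_k+\rho_kv_k\xi}(\widehat g_k(\xi))\longrightarrow Q_{z_0}(\widehat g(\xi))\not\equiv0.$$
By Hurwitz's theorem there are $\xi_k\to\xi_0$ such that $z_k':=z_k+\rho_kv_k\xi_k$ satisfies $f_k(z_k')\in D_{jf_k}(z_k')$ for large $k$. Condition ii) forces $j>a$. Since $z'_k\to z_0$, condition iii) gives $g_k^{\#}(\xi_k)\leq\rho_kf_k^{\#}(z_k')\to0$. Hence $g^{\#}(\xi_0)=0$.
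\end{proof}

\noindent{\bf Proof of Theorem \ref{family}.}
If $\mathcal F$ is not normal, take $f_k,z_0,g$ from Lemma \ref{Zalcman}. By Lemma \ref{affine}, we may assume that $D_{f_k}$ converges to a mapping $D:\Omega\to\mathcal G$. By Lemma \ref{limit}, the nonconstant curve $g$ is of type $a$ over $q$ hypersurfaces in general position. Theorem \ref{Picard} gives $q\leq\beta(n,a)$, a contradiction.
\hfill$\square$

\section{The sharp version of Lappan's theorem}
In the next two theorems, $D_1,\dots,D_q$ are hypersurfaces of arbitrary degrees in $\kappa$-subgeneral position on a projective variety $X\subset P^n(\C)$, and $0\leq a\leq q$.

\begin{theorem}\label{Lappan}
Let $f:\triangle\to X$ be a holomorphic mapping which omits $D_1,\dots,D_a$, and suppose that $(1-|z|^2)f^{\#}(z)$ is bounded on $\bigcup_{j=1}^qf^{-1}(D_j)$. If $q>\beta(\kappa,a)$, then $f$ is normal. In particular, with $a=0$, any $4n+1$ hypersurfaces in general position in $P^n(\C)$ suffice.
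\end{theorem}

\begin{theorem}\label{Brody}
Let $f:\C\to X$ be an entire curve which omits $D_1,\dots,D_a$, and suppose that $f^{\#}$ is bounded on $\bigcup_{j=1}^qf^{-1}(D_j)$. If $q>\beta(\kappa,a)$, then $f^{\#}$ is bounded on $\C$.
\end{theorem}

None of these numbers can be lowered, even for hyperplanes. (For $a>2n$ there is nothing to prove, since then $q\geq a>\beta(n,a)$.)

\begin{theorem}\label{sharp}
Let $n\geq1$, $0\leq a\leq2n$ and $q=\beta(n,a)$. Then there are $q$ hyperplanes in general position in $P^n(\C)$ for which the conclusions of Theorems \ref{family}, \ref{Lappan} and \ref{Brody} fail, although all hypotheses other than the bound on $q$ hold. For $a=0$, the mappings can be taken linearly nondegenerate.
\end{theorem}

The examples will come from entire curves $G$ with the following two properties:
\begin{equation}\label{ex}
\begin{gathered}
G^{\#}(w)=O(e^{-|w|^2})\quad\text{on }\textstyle\bigcup_jG^{-1}(H_j),\\
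\inf_kG^{\#}(w_k)>0\quad\text{for some sequence with }\operatorname{Re}w_k\to+\infty.
\end{gathered}
\end{equation}

\begin{lemma}\label{compose}
If $G$ satisfies {\rm(\ref{ex})}, then $f(z):=G(1/(1-z))$ is not normal on $\triangle$, but $(1-|z|^2)f^{\#}(z)$ is bounded on $\bigcup_jf^{-1}(H_j)$. For $F(z):=G(z^2)$, the function $F^{\#}$ is unbounded on $\C$, but bounded on $\bigcup_jF^{-1}(H_j)$.
\end{lemma}

\begin{proof}
The function $w=1/(1-z)$ maps $\triangle$ onto the half-plane $\operatorname{Re}w>\frac12$, and $(1-|z|^2)f^{\#}(z)=(2\operatorname{Re}w-1)G^{\#}(w)$. For $w=z^2$ we have $F^{\#}(z)=2|w|^{1/2}G^{\#}(w)$. Both assertions now follow from (\ref{ex}).
\end{proof}

\begin{lemma}\label{theta}
Let $H_1,\dots,H_q$ be hyperplanes in general position in $P^n(\C)$. Suppose that a line $L$ contains four distinct points such that each $H_j$ passes through at least one of them. Then there is a linearly nondegenerate entire curve $G$ which satisfies {\rm(\ref{ex})} and omits every $H_j$ containing $L$.
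\end{lemma}

\begin{proof}
Let $H_1,\dots,H_t$ be the hyperplanes containing $L$, so that $t\leq n-1$. Choose coordinates with $L=\{x_2=\dots=x_n=0\}$ and $H_j=\{x_{j+1}=0\}$ for $j\leq t$. We can also arrange that, in the coordinates $(x_0:x_1)$, the four points are $(0:1)$, $(1:e_1)$, $(1:e_2)$, $(1:e_3)$, where the $e_i$ are the finite branch values of the function $\wp$ of a lattice $\Gamma$ of covolume $1$.

Let $\sigma$ be the Weierstrass sigma function of $\Gamma$. By Legendre's relation, the quasi-periods have the form $\eta(\gamma)=B\gamma+\pi\overline\gamma$ with a constant $B$. The formula $\sigma(w+\gamma)=\pm\sigma(w)e^{\eta(\gamma)(w+\gamma/2)}$ then shows that
$$\theta=(\theta_0,\theta_1):=e^{-Bw^2}\sigma(w)^2\,(1,\wp(w))$$
is a reduced representation of $\wp$ for which $|\theta(w)|e^{-\pi|w|^2}$ is $\Gamma$-periodic. Hence $|\theta(w)|$ is comparable to $e^{\pi|w|^2}$. Cauchy's estimate on discs of radius $1/(1+|w|)$ gives $|\theta'(w)|=O((1+|w|)e^{\pi|w|^2})$.

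Put
$$G(w):=(\theta_0(w):\theta_1(w):e^w:e^{2w}:\dots:e^{(n-1)w}).$$
This curve omits $H_1,\dots,H_t$. It is linearly nondegenerate, because every nontrivial linear combination of $\theta_0,\theta_1$ grows like $e^{\pi|w|^2}$ on some coset of $\Gamma$. Its last $n-1$ coordinates and their derivatives are $O(e^{n|w|})$. Since $\wp^{\#}$ is bounded, we obtain
$$G^{\#}(w)=\wp^{\#}(w)+O(e^{-3|w|^2}).$$
The second property in (\ref{ex}) follows by periodicity of $\wp^{\#}$.

By the differential equation of $\wp$,
$$(\wp^{\#})^2=4\,\frac{|\theta_0|}{|\theta|}\prod_{i=1}^3\frac{|\theta_1-e_i\theta_0|}{|\theta|}.$$
The four quotients are bounded. If $j>t$ and $G(w)\in H_j$, the equation of $H_j$ shows that one of them is $O(e^{-3|w|^2})$. This gives the first property in (\ref{ex}).
\end{proof}

\noindent{\bf Proof of Theorems \ref{Lappan} and \ref{Brody}.}
In the first case let $\mathcal F:=\{f\circ\tau:\tau\in\operatorname{Aut}\triangle\}$, and recall that
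$$(1-|z|^2)(f\circ\tau)^{\#}(z)=(1-|\tau(z)|^2)f^{\#}(\tau(z)).$$
In the second case let $\mathcal F$ be the family of translates of $f$. In both cases, conditions ii) and iii) of Theorem \ref{family} hold for the constant system $(D_1,\dots,D_q)$. If the conclusion fails, then $\mathcal F$ is not normal, by Marty's criterion. Lemmas \ref{Zalcman} and \ref{limit} then produce a nonconstant entire curve in $X$ of type $a$ over $D_1,\dots,D_q$. This contradicts Theorem \ref{Picard}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
Let $L:=\{x_2=\dots=x_n=0\}$. Fix $0\leq t<n$ and $p\geq2$ distinct points of $L$. We first construct $t+p(n-t)$ hyperplanes in general position such that $t$ of them contain $L$, and the others form $p$ groups of $n-t$, the $i$-th group meeting $L$ exactly at the $i$-th point.

Write their equations as $\ell_j(x_0,x_1)+m_j(x_2,\dots,x_n)=0$. Here $\ell_j=0$ for $j\leq t$, and otherwise $\ell_j$ is a fixed nonzero form vanishing at the prescribed point. Any $n+1$ indices include two from different groups. The corresponding determinant is nonzero if $m_j=0$ for these two and the other $n-1$ forms $m_j$ are independent. So none of these determinants vanishes identically as a polynomial in the coefficients of the $m_j$. A generic choice therefore gives general position.

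Next we find a curve $G$ which satisfies (\ref{ex}) and omits at least $a$ of the hyperplanes.

If $3a<n$, then $q=4n-3a$. Take $t=a$ and $p=4$, and use Lemma \ref{theta}.

If $n/3\leq a\leq n$, then $q=3n$. Take $t=0$, the points $(0:1)$, $(1:\pm1)$, and $G(w):=(1:\sin w:0:\dots:0)$. This curve omits the $n$ hyperplanes through the first point, and $G^{\#}=0$ over the others.

If $n<a\leq2n$, then $q=2n$. Take $t=0$, the points $(0:1)$, $(1:0)$, and $G(w):=(1:e^{iw}:0:\dots:0)$. This curve omits all the hyperplanes.

In the last two cases (\ref{ex}) holds with $w_k=2\pi k$. Lemma \ref{compose} now gives the examples for Theorems \ref{Lappan} and \ref{Brody}. The translates of $G(z^2)$ give the example for Theorem \ref{family}.
\hfill$\square$

\section{Lappan's theorem with at most $4n$ hyperplanes}
Let $H_1,\dots,H_q$ be hyperplanes in general position in $P^n(\C)$. We call them a {\it Lappan system} if every holomorphic mapping $f:\triangle\to P^n(\C)$ for which $(1-|z|^2)f^{\#}(z)$ is bounded on $\bigcup_jf^{-1}(H_j)$ is normal. Consider the condition

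\smallskip
\noindent$(*)$ {\it there are four distinct collinear points such that each $H_j$ contains at least one of them.}

\begin{theorem}\label{classify}
A system satisfying $(*)$ is never a Lappan system. If $q>(2+\sqrt3)n$, then every system not satisfying $(*)$ is a Lappan system.
\end{theorem}

In particular, $4n$ hyperplanes in general position fail to be a Lappan system exactly when they split into four groups of $n$ whose four intersection points are collinear.

\begin{corollary}\label{generic}
Every Lappan system has at least $2n+3$ members. If $n\geq2$ and $q>(2+\sqrt3)n$, then all systems of $q$ hyperplanes outside a proper algebraic subset are Lappan systems.
\end{corollary}

We do not know whether $2n+3$ generic hyperplanes form a Lappan system when $n\geq2$.

\begin{lemma}\label{line}
If $q>(2+\sqrt3)n$, then every entire curve $g$ of type $0$ over $H_1,\dots,H_q$ lies in a line.
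\end{lemma}

\begin{proof}
Suppose that the linear span $P$ of $g(\C)$ has dimension at least $2$. Discard the $t$ hyperplanes containing $P$. The remaining $q':=q-t$ hyperplanes are in $\kappa$-subgeneral position on $P$, where $\kappa:=n-t\geq2$. By the hypothesis and Theorem \ref{Picard},
\begin{equation}\label{range}
(2+\sqrt3)\kappa<q'\leq4\kappa.
\end{equation}
Let $s_1\geq s_2\geq\cdots$ be the sizes of the classes of the relation $\sim$. Equivalent indices give the same hyperplane of $P$, and any two hyperplanes of $P$ meet. Hence $s_1+s_2\leq\kappa$. With $s:=\max\{s_1,\kappa/2\}$, we get
\begin{equation}\label{sizes}
\kappa/2\leq s\leq\kappa,\qquad s_1\leq s,\qquad s_\mu\leq\kappa-s\quad(\mu\geq2).
\end{equation}

Lemma \ref{half} gives one set $A_\mu\subset[0,1)$ for each class, such that $\sum_\mu s_\mu\mathbf 1_{A_\mu}\leq\kappa$ and $|A_\mu\cup A_\nu|\geq\frac12$ for $\mu\neq\nu$. Replace each $A_\mu$ of measure greater than $\frac12$ by a subset of measure $\frac12$. Both properties persist, and now $y_\mu:=\frac12-|A_\mu|\in[0,\frac12]$. Put
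$$S:=\sum_\mu s_\mu(1-\mathbf 1_{A_\mu}),\qquad b:=\sum_\mu s_\mu y_\mu.$$
Then $S\geq q'-\kappa$ and $\int_0^1S=q'/2+b$, so $b\geq q'/2-\kappa>0$. The Cauchy--Schwarz inequality gives
$$\Big(\frac{q'}2+b\Big)^2\leq\int_0^1S^2\leq\frac12\sum_{\mu\neq\nu}s_\mu s_\nu+\sum_\mu s_\mu^2\Big(\frac12+y_\mu\Big)=\frac{q'^2}2+\sum_\mu s_\mu^2y_\mu.$$
By (\ref{sizes}),
$$\sum_\mu s_\mu^2y_\mu\leq(\kappa-s)b+(2s-\kappa)s_1y_1\leq(\kappa-s)b+\frac{(2s-\kappa)s}2.$$
The last expression is convex in $s$, so it is bounded by the larger of its values at $s=\kappa/2$ and $s=\kappa$. Therefore
$$\Big(\frac{q'}2+b\Big)^2-\frac\kappa2\max\{b,\kappa\}\leq\frac{q'^2}2.$$
The left side increases with $b\geq0$. So we may replace $b$ by $q'/2-\kappa$, which is at most $\kappa$ by (\ref{range}). We obtain $q'^2-4q'\kappa+\kappa^2\leq0$. Thus $q'\leq(2+\sqrt3)\kappa$, contrary to (\ref{range}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{classify}.}
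The first assertion follows from Lemmas \ref{theta} and \ref{compose}. Now let $q>(2+\sqrt3)n$, and suppose that $H_1,\dots,H_q$ is not a Lappan system. As in the proof of Theorem \ref{Lappan}, there is a nonconstant entire curve $g$ of type $0$ over it. By Lemma \ref{line}, $g$ lies in a line $L$. Viewed as a meromorphic function, $g$ is of type $0$ over the distinct points cut on $L$ by the hyperplanes not containing $L$. By Theorem \ref{Picard} with $n=\kappa=1$, there are at most four such points. Hence $(*)$ holds.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{generic}.}
For $q=2n+2$, the line joining the points $H_1\cap\dots\cap H_n$ and $H_{n+1}\cap\dots\cap H_{2n}$ shows that $(*)$ holds. A smaller system can be enlarged to one with $2n+2$ members, so it also satisfies $(*)$.

A line with four points on it depends on $2n+2$ parameters. So the systems satisfying $(*)$ form a constructible set of dimension at most $2n+2+q(n-1)$. This is less than $qn$ when $q\geq2n+3$, which is the case if $n\geq2$ and $q>(2+\sqrt3)n$. Both assertions now follow from Theorem \ref{classify}.
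\hfill$\square$

\begin{thebibliography}{9}
\bibitem{AK} G. Aladro and S. G. Krantz, {\it A criterion for normality in $\C^n$}, J. Math. Anal. Appl. {\bf 161} (1991), 1--8.
\bibitem{Ca} H. Cartan, {\it Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) {\bf 7} (1933), 5--31.
\bibitem{ES} A. Eremenko and M. Sodin, {\it The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. {\bf 3} (1992), 109--136.
\bibitem{GN} J. Grahl and S. Nevo, {\it Exceptional functions wandering on the sphere and normal families}, Israel J. Math. {\bf 202} (2014), 21--34.
\bibitem{L} P. Lappan, {\it A criterion for a meromorphic function to be normal}, Comment. Math. Helv. {\bf 49} (1974), 492--495.
\bibitem{NW} J. Noguchi and J. Winkelmann, {\it Holomorphic curves and integral points off divisors}, Math. Z. {\bf 239} (2002), 593--610.
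\bibitem{ST} Nguyen Thanh Son and Tran Van Tan, {\it A property of the spherical derivative of an entire curve in complex projective space}, arXiv:2009.05259.
\bibitem{T} Tran Van Tan, {\it Higher dimensional generalizations of some theorems on normality of meromorphic functions}, arXiv:2009.02697.
\end{thebibliography}
\end{document}
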